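# A Short Proof of the Heat Transport Bound for Curved Navier-Slip Boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider two-dimensional Rayleigh-Bénard convection between curved walls with Navier-slip boundary conditions. Bleitner (2024) bounded the Nusselt number by $\mathrm{Ra}^{5/12}+\mathrm{Pr}^{-1/6}\mathrm{Ra}^{1/2}$, with prefactors that are explicit in the slip coefficient and the curvature. We give a short proof of this theorem, prefactors included. The vorticity is estimated in $L^1$ near the heated wall, and the method of images turns this into a bound for the heat flux. The proof needs no pressure estimate, no elliptic regularity theory and no uniform in time bound for the velocity. For fixed walls and slip coefficient it yields the stronger bound $\mathrm{Ra}^{2/5}+(1+\mathrm{Pr})^{-1/4}\mathrm{Ra}^{1/2}$.

## 1 Introduction

### 1.1 Motivation

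A fluid heated from below carries heat upward by conduction and by convection. The total transport is measured by the Nusselt number $\mathrm{Nu}$, and one asks how fast it can grow with the Rayleigh number $\mathrm{Ra}$ at a given Prandtl number $\mathrm{Pr}$. All of the heat has to cross a thin layer at the bottom wall. The shape of this wall and the friction it exerts therefore enter the known bounds.

### 1.2 Rayleigh-Bénard Convection

For flat no-slip walls Doering and Constantin (1996) proved $\mathrm{Nu}\lesssim\mathrm{Ra}^{1/2}$. For flat free-slip walls in two dimensions the vorticity $\omega$ vanishes on the boundary, and Whitehead and Doering (2011) used the enstrophy balance to obtain $\mathrm{Nu}\lesssim\mathrm{Ra}^{5/12}$. Ding, Jin, Li and Wen (2026) recently lowered this exponent to $2/5$ by means of the balance for $\omega^4$. These three bounds are uniform in $\mathrm{Pr}$.

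The enstrophy argument was extended to Navier-slip conditions by Drivas, Nguyen and Nobili (2022) for flat walls, and by Bleitner and Nobili (2024a) for curved walls. The flat problem at infinite Prandtl number is treated in Seis (2026). The bound $\mathrm{Ra}^{5/12}+\mathrm{Pr}^{-1/6}\mathrm{Ra}^{1/2}$ is due to Bleitner and Nobili (2024b) for flat walls. For general walls and variable slip coefficient it is the main result of Bleitner (2024), restated below as Theorem 4. We know of no other proof in this generality.

At finite Prandtl number these Navier-slip proofs all test the vorticity equation with $\omega$. This produces the term $\int_{\partial\Omega}\omega\, n\cdot\nabla\omega$, which contains the pressure and the inertia. Bleitner (2024) closes the argument with

- an $H^1$ estimate for the pressure and a trace inequality for $\int_{\partial\Omega}f\,u\cdot\nabla p$,
- a coercivity estimate and uniform in time bounds for $\|u\|_2$ and $\|\omega\|_4$,
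- elliptic $W^{1,4}$ and $H^2$ estimates for the velocity in which the curvature is tracked.

None of these is used here. We test instead with $\rho\,\operatorname{sign}\omega$, where the sign is smoothed and the weight $\rho$ vanishes linearly at the wall. The only boundary term is then the integral of $|\omega|$, which the boundary condition controls directly. Moreover the transport term is quadratic rather than cubic, so the energy dissipation bounds it.

Several ingredients have earlier sources. Localizing the Nusselt number at the wall is the direct method of Otto and Seis (2011). Testing with a smoothed sign is the mechanism of Kato's inequality (Kato 1972), and Constantin (1990) used it to bound the vorticity in $L^1$. Choffrut, Nobili and Otto (2016) controlled inertia in a weighted $L^1$ space through Hardy's inequality and the dissipation. They did so for flat no-slip walls, using maximal regularity for the Stokes system.

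Two further ideas appear in Ding et al. (2026). These authors reach the exponent $2/5$ by moving the derivative off the temperature in the buoyancy term, and they bound the wall-normal velocity by the vorticity weighted with the inverse distance to the wall. Their argument relies on $\omega=0$ at the walls and on Fourier series. Lemma 2 is an $L^1$ counterpart of their weighted estimate for curved walls.

### 1.3 Well-Posedness

Like Bleitner (2024), we derive a-priori estimates for the global strong solution. For its construction see Foias, Manley and Temam (1987) and Clopeau, Mikelić and Robert (1998). We use that, locally in $t>0$, the velocity and the temperature belong to $L^2_tH^2_x$ and their time derivatives to $L^2_tL^2_x$. Shifting the initial time does not change long-time averages, so we assume this regularity up to $t=0$.

### 1.4 Structure of the Paper

Section 2 contains two lemmas on a velocity field at a fixed time. In Section 3 we state the results, derive three estimates from the equations, and combine them.

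### 1.5 Notation

The domain is
$$\Omega=\{0\le x_1<\Gamma,\ h^-(x_1)<x_2<h^+(x_1)\},$$
where $h^\pm\in C^{2,1}$ are $\Gamma$-periodic, $|\Omega|=\Gamma$ and $d=\min(h^+-h^-)>0$. All fields are periodic in $x_1$, and $\partial\Omega=\gamma^-\cup\gamma^+$ consists of the graphs of $h^-$ and $h^+$.

| Symbol | Meaning |
|---|---|
| $L$ | the larger of the Lipschitz constants of $h^\pm$ |
| $n,\ \tau,\ u_\tau$ | the outward unit normal, $\tau=(-n_2,n_1)$, and $u_\tau=u\cdot\tau$ |
| $\alpha,\ \kappa$ | the slip coefficient, and the curvature $\kappa=n\cdot(\tau\cdot\nabla)\tau$ |
| $K$ | $1+\Vert\alpha\Vert_\infty+\Vert\kappa\Vert_\infty$ |
| $\omega,\ \mathbb Du$ | $\partial_1u_2-\partial_2u_1$ and $\frac12(\nabla u+\nabla u^T)$ |
| $\langle f\rangle$ | $\limsup_{T\to\infty}\frac1T\int_0^Tf(t)\,dt$ |
| $\lesssim$ | inequality up to a constant depending only on $d$, $L$ and $\Gamma$ |

On nonnegative functions $\langle\cdot\rangle$ is subadditive and satisfies the Cauchy-Schwarz inequality. Time derivatives will always be removed by the rule
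$$G\ge0,\quad \tfrac{d}{dt}G+f\le g\qquad\Longrightarrow\qquad\langle f\rangle\le\langle g\rangle. \tag{1.1}$$

## 2 Navier-Slip and Curved Domains

In this section $u\in H^2(\Omega)$ is any field satisfying
$$\nabla\cdot u=0\ \text{ in }\Omega,\qquad n\cdot u=0,\quad \tau\cdot(\mathbb Du\,n+\alpha u)=0\ \text{ on }\partial\Omega. \tag{2.1}$$

### 2.1 Normal Coordinates

Let $S$ be the infinite channel obtained by repeating $\Omega$. Its walls are again called $\gamma^\pm$. Put $z(x)=\operatorname{dist}(x,\gamma^-)$, $\Omega^s=\Omega\cap\{z<s\}$ and $S^s=S\cap\{z<s\}$. In $\overline S$ one has $z\le x_2-h^-(x_1)\le\sqrt{1+L^2}\,z$. Hence vertical sections of $S^s$ have length $\lesssim s$, and
$$|\Omega^s|\lesssim s,\qquad \|(s+z)^{-1}\|_2\lesssim s^{-1/2},\qquad z\gtrsim1\ \text{ on }\gamma^+. \tag{2.2}$$

For $\bar x\in\gamma^-$ let $\nu=-n(\bar x)$. Since $|(h^-)''|\lesssim K$, Taylor's formula gives
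$$|(y-\bar x)\cdot\nu|\lesssim K|y-\bar x|^2\qquad\text{for all }y\in\gamma^-. \tag{2.3}$$
We can therefore fix $\ell_0=c/K$, with $c=c(d,L)\in(0,\frac14]$, such that $z>2\ell_0$ on $\gamma^+$ and
$$|y-(\bar x+\sigma\nu)|^2\ge\sigma^2+\tfrac12|y-\bar x|^2\qquad\text{for }y\in\gamma^-,\ |\sigma|\le2\ell_0.$$
Thus $\bar x$ is the unique point of $\gamma^-$ closest to $\bar x+\sigma\nu$. It follows that $x=\bar x+z\nu$ defines coordinates on $S^{2\ell_0}$. In these coordinates $|\kappa z|\le\frac12$ and
$$\nabla z=\nu,\qquad dx=(1+\kappa z)\,dS(\bar x)\,dz,\qquad|\Delta z|=\frac{|\kappa|}{1+\kappa z}\le2K. \tag{2.4}$$
The mirror point $x^*=\bar x-z\nu$ lies below $\gamma^-$, at distance $z$ from it. Therefore
$$|y-x^*|\ge z(x)\qquad\text{for all }y\in\overline S. \tag{2.5}$$

### 2.2 Gradients and Vorticity

The two identities in the first lemma are standard. The inequality uses that the normal component of $u$ is controlled by the symmetric gradient alone.

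**Lemma 1.** *One has*
$$\omega=-2(\alpha+\kappa)u_\tau\ \text{ on }\partial\Omega,\qquad\|\omega\|_2^2=2\|\mathbb Du\|_2^2-2\int_{\partial\Omega}\kappa u_\tau^2, \tag{2.6}$$
*and, for $0<\delta\le2\ell_0$,*
$$\delta^{-3/2}\int_{\Omega^\delta}|u\cdot\nu|\ \lesssim\ \Big\|\frac{u\cdot\nu}{z}\Big\|_{L^2(\Omega^\delta)}\lesssim\ \|\mathbb Du\|_2. \tag{2.7}$$

*Proof.* Differentiating $u=u_\tau\tau$ along the boundary gives $n\cdot\partial_\tau u=\kappa u_\tau$. Hence
$$\omega=\tau\cdot\partial_nu-n\cdot\partial_\tau u=2\,\tau\cdot\mathbb Du\,n-2\kappa u_\tau=-2(\alpha+\kappa)u_\tau.$$
For the second identity integrate $2|\mathbb Du|^2-\omega^2=2\nabla\cdot(u\cdot\nabla u)$ and use $n\cdot(u\cdot\nabla)u=\kappa u_\tau^2$ on $\partial\Omega$.

The first inequality in (2.7) is the Cauchy-Schwarz inequality. Along a normal segment $\nu$ is constant, so $f=u\cdot\nu$ satisfies $f(0)=0$ and $\partial_zf=\nu\cdot\mathbb Du\,\nu$. Hardy's inequality $\int_0^\delta(f/z)^2\,dz\le4\int_0^\delta(\partial_zf)^2\,dz$ and (2.4) give the second one. $\square$

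The next lemma gains a further half power of $\delta$ when the vorticity does not concentrate at the wall.

**Lemma 2 (Method of Images).** *For $0<\delta\le\ell_0$,*
$$\frac1{\delta^2}\int_{\Omega^\delta}|u\cdot\nu|\ \lesssim\ \int_\Omega\frac{|\omega|}{\delta+z}+K\log\frac1\delta\int_{\partial\Omega}|u|.$$

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. For a bounded Lipschitz domain $U$, a function $f\in H^2(U)$ and a point $\zeta\notin\partial U$, the Cauchy-Pompeiu formula (Hörmander 1990, Theorem 1.2.1, and approximation) reads
$$2\pi i\,\mathbf 1_U(\zeta)f(\zeta)=\oint_{\partial U}\frac{f(y)\,dy}{y-\zeta}-2i\int_U\frac{\bar\partial f(y)}{y-\zeta}.$$
For $f=u_1-iu_2$ one has $2i\,\bar\partial f=\omega$ in $S$ and $f\,dy=u_\tau\,dS$ on the walls.

Fix $x=\bar x+z\nu\in S^\delta$. Take $U=S\cap\{|y_1|<N\}$ and subtract the formula for $\zeta=x^*$ from the one for $\zeta=x$. The difference of the kernels is $O(|y|^{-2})$ and $u$ is bounded and periodic. So the integrals converge as $N\to\infty$ and the lateral sides drop out. Multiplying by $\tau(\bar x)$, using $i\tau(\bar x)=\nu$, and taking real parts yields
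$$2\pi\,(u\cdot\nu)(x)=\int_{\partial S}P(x,y)\,u_\tau(y)\,dS(y)-\int_SP(x,y)\,\omega(y)\,dy. \tag{2.8}$$
Here, with $y-\bar x=a\,\tau(\bar x)+b\,\nu$ and $r=|y-x|$,
$$P(x,y)=\frac a{|y-x|^2}-\frac a{|y-x^*|^2}=\frac{4zab}{r^2\,|y-x^*|^2}.$$

Clearly $|a|\le r$. By (2.5) one has $|b|\le|y-\bar x|\le2|y-x^*|$ and $z+r\le4|y-x^*|$. Therefore
$$|P|\lesssim\frac z{r(z+r)}\le\frac\delta{r(\delta+r)}\qquad\text{for }y\in\overline S. \tag{2.9}$$
On the lower wall (2.3) also gives $|b|\lesssim K|y-x^*|^2$, so that
$$|P|\lesssim\min\Big\{\frac{K\delta}r,\frac\delta{r^2}\Big\}\lesssim\frac\delta{r(K^{-1}+r)}\qquad\text{for }y\in\gamma^-. \tag{2.10}$$

Next we fix $y$ and integrate in $x$. For $R\in2^{\mathbb Z}$ the set $S^\delta\cap\{R/2<r\le R\}$ has area $\lesssim R\min\{R,\delta\}$, and it is empty unless $R\ge z(y)-\delta$. Thus (2.9) and (2.10) imply
$$\int_{S^\delta}|P|\,dx\lesssim\delta\sum_{R\ge z(y)-\delta}\frac{\min\{R,\delta\}}{\delta+R}\lesssim\frac{\delta^2}{\delta+z(y)}\qquad\text{for }y\in\overline S,$$
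$$\int_{S^\delta}|P|\,dx\lesssim\delta\sum_R\frac{\min\{R,\delta\}}{K^{-1}+R}\lesssim K\delta^2\log\frac1\delta\qquad\text{for }y\in\gamma^-.$$
The logarithm counts the scales $\delta\le R\le K^{-1}$, and all other parts of the sums are geometric. On $\gamma^+$ the first bound is $\lesssim\delta^2$ by (2.2).

Finally integrate the modulus of (2.8) over $x\in\Omega^\delta$. The kernel $P$ is unchanged when $x$ and $y$ are both shifted by a period. We may therefore let $y$ run over one period and $x$ over $S^\delta$, and the claim follows. $\square$

## 3 Rayleigh-Bénard Convection

### 3.1 The Model

The velocity satisfies (2.1), and together with the pressure $p$ and the temperature $\theta$ it solves
$$\mathrm{Pr}^{-1}(u_t+u\cdot\nabla u)+\nabla p-\Delta u=\mathrm{Ra}\,\theta e_2, \tag{3.1}$$
$$\theta_t+u\cdot\nabla\theta-\Delta\theta=0, \tag{3.2}$$
with $\theta=1$ on $\gamma^-$ and $\theta=0$ on $\gamma^+$. As in Bleitner (2024), the initial data $(u_0,\theta_0)$ satisfy $0\le\theta_0\le1$. The maximum principle then gives $0\le\theta\le1$ at all times. In particular
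$$n\cdot\nabla\theta\ge0\ \text{ on }\gamma^-,\qquad n\cdot\nabla\theta\le0\ \text{ on }\gamma^+. \tag{3.3}$$
The curl of (3.1) is
$$\mathrm{Pr}^{-1}(\omega_t+u\cdot\nabla\omega)-\Delta\omega=\mathrm{Ra}\,\partial_1\theta. \tag{3.4}$$

**Definition 3 (Nusselt Number).** *With $F(t)=\int_{\gamma^-}n\cdot\nabla\theta$, set $\mathrm{Nu}=\Gamma^{-1}\langle F\rangle$.*

### 3.2 Main Results

**Theorem 4 (Main Result of Bleitner 2024).** *Suppose that $\Omega$ is $C^{2,1}$, $d>0$, $\mathrm{Ra}\ge1$, $u_0\in W^{1,4}(\Omega)$ and $0<\alpha\in W^{1,\infty}(\partial\Omega)$. Put*
$$C_1=1+\|\alpha\|_{W^{1,\infty}}+\|\kappa\|_{W^{1,\infty}}+\|\alpha\|_\infty^3+\|\kappa\|_\infty^3,$$
$$C_2=1+\|\alpha^{-1}(1+|\kappa|)\|_\infty,\qquad C_3=\|\alpha+\kappa\|_\infty.$$
*Then, for every $\mathrm{Pr}>0$ and with a constant depending only on $d$, $L$ and $\Gamma$,*
$$\begin{aligned}\mathrm{Nu}\lesssim{}&C_1^{1/3}C_2^{1/3}\Big(1+\mathrm{Pr}^{-1/6}\|u_0\|_{W^{1,4}}^{1/6}\Big)\mathrm{Ra}^{1/3}+C_2^{3/13}C_3^{2/13}\mathrm{Ra}^{5/13}\\&+C_2^{1/4}\mathrm{Ra}^{5/12}+C_1^{1/3}C_2^{1/3}\mathrm{Pr}^{-1/6}\mathrm{Ra}^{1/2}.\end{aligned}$$

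We deduce it from the following bound, which involves neither the initial data nor derivatives of $\alpha$ and $\kappa$.

**Theorem 5.** *Under the same assumptions,*
$$\mathrm{Nu}\lesssim K+\min\big\{\mathrm{Ra}^{1/2},\ T_1+T_2+T_3\big\},$$
*where*
$$T_1=\big(K^2C_2\,\mathrm{Ra}\log^2(1+\mathrm{Ra})\big)^{1/3},\qquad T_2=C_2^{1/5}\mathrm{Ra}^{2/5},\qquad T_3=C_2^{3/8}\mathrm{Pr}^{-1/4}\mathrm{Ra}^{1/2}.$$

Both theorems are proven in Section 3.5. For fixed walls and slip coefficient, Theorem 5 gives the exponent $2/5$ of Ding et al. (2026) as soon as $\mathrm{Pr}\ge\mathrm{Ra}^{2/5}$. Unlike their flat free-slip result, it does not give this exponent for all $\mathrm{Pr}$.

### 3.3 The Direct Method

**Lemma 6 (Localization).** *For $0<\delta\le\ell_0$,*
$$\mathrm{Nu}\lesssim\frac1\delta+\frac1\delta\Big\langle\int_{\Omega^\delta}|u\cdot\nu|\Big\rangle.$$

*Proof.* Let $\eta=(1-z/\delta)_+^2$. By (2.4) one has $|u\cdot\nabla\eta|\le2\delta^{-1}|u\cdot\nu|$ and $|\Delta\eta|\lesssim\delta^{-2}$ in $\Omega^\delta$. Test (3.2) with $\eta$ and integrate the diffusion term by parts twice, using $1-\theta=0$ on $\gamma^-$. This gives
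$$\frac d{dt}\int_\Omega\eta(1-\theta)+F=\int_\Omega(1-\theta)(\Delta\eta+u\cdot\nabla\eta)\lesssim\frac1\delta+\frac1\delta\int_{\Omega^\delta}|u\cdot\nu|, \tag{3.5}$$
and (1.1) yields the claim. $\square$

### 3.4 A-Priori Estimates

We start with the usual relation between dissipation and heat transport.

**Lemma 7 (Energy Bound).** *The Nusselt number is finite, and*
$$\big\langle\|\mathbb Du\|_2^2\big\rangle\lesssim\mathrm{Nu}\,\mathrm{Ra},\qquad\Big\langle\|\omega\|_2^2+\int_{\partial\Omega}|u|^2\Big\rangle\lesssim C_2\,\mathrm{Nu}\,\mathrm{Ra}.$$

*Proof.* Testing (3.1) with $u$ and using $\Delta u=2\nabla\cdot\mathbb Du$ and (2.1) gives
$$\frac1{2\mathrm{Pr}}\frac d{dt}\|u\|_2^2+2\|\mathbb Du\|_2^2+2\int_{\partial\Omega}\alpha u_\tau^2=\mathrm{Ra}\int_\Omega\theta u_2.$$
Let $w=\max h^+-x_2$, so that $0\le w\le1+2L\Gamma$. Testing (3.2) with $w$, and using $\int_\Omega\partial_2\theta=-\Gamma$ and (3.3), gives
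$$\frac d{dt}\int_\Omega w\theta+\int_\Omega\theta u_2=\int_{\partial\Omega}w\,n\cdot\nabla\theta-\Gamma\lesssim F.$$
Combining the two,
$$\frac d{dt}\Big(\frac{\|u\|_2^2}{2\mathrm{Pr}}+\mathrm{Ra}\int_\Omega w\theta\Big)+2\|\mathbb Du\|_2^2+2\int_{\partial\Omega}\alpha u_\tau^2\lesssim\mathrm{Ra}\,F. \tag{3.6}$$
Both estimates now follow from (1.1), (2.6) and $1+|\kappa|\le C_2\alpha$.

To see that $\mathrm{Nu}<\infty$, let $F_T$ be the average of $F$ over $(0,T)$, where $T\ge1$. Inequality (3.5) with $\delta=\ell_0$, together with (2.7) and (3.6), gives $F_T\le C(1+F_T^{1/2})$ with $C$ independent of $T$. Hence $F_T$ is bounded. $\square$

From now on we abbreviate
$$W=(C_2\,\mathrm{Nu}\,\mathrm{Ra})^{1/2},\qquad B=\mathrm{Ra}+\mathrm{Pr}^{-1}C_2^{1/2}\,\mathrm{Nu}\,\mathrm{Ra}.$$
By Lemma 7 and the Cauchy-Schwarz inequality,
$$\Big\langle\|\omega\|_2+\int_{\partial\Omega}|u|\Big\rangle\lesssim W,\qquad\mathrm{Ra}+\mathrm{Pr}^{-1}\big\langle\|\mathbb Du\|_2\|\omega\|_2\big\rangle\lesssim B. \tag{3.7}$$

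The next lemma takes the place of the enstrophy balance.

**Lemma 8 (Vorticity Bound).** *For $0<s\le\ell\le\ell_0$,*
$$\frac1s\Big\langle\int_{\Omega^s}|\omega|\Big\rangle\lesssim KW+\sqrt{\frac s\ell}\,\Big(\ell^{-1/2}W+\ell B\Big).$$

*Proof.* We first choose the weight $\rho=\rho(z)$. Let $\rho(0)=0$, and let $\rho'$ interpolate linearly between the values $1,\ 0,\ -s/\ell,\ 0$ at the points $z=0,\ s,\ s+\ell/2,\ s+\ell$ and vanish afterwards. The positive and negative parts of $\rho'$ both have integral $s/2$. Hence $\rho=0$ for $z\ge2\ell$, and
$$0\le\rho\le s,\qquad|\rho'|\le\min\Big\{1,\frac{2s}z\Big\},\qquad\int_\Omega|\rho'|\lesssim s,\qquad-\rho''\ge\frac1s\mathbf 1_{\{z<s\}}-\frac{2s}{\ell^2}\mathbf 1_{\{z<2\ell\}}. \tag{3.8}$$
For $M>0$ let $\Phi=\Phi(\omega)=\sqrt{M^2+\omega^2}-M$. Then
$$(|\omega|-M)_+\le\Phi\le|\omega|,\qquad|\Phi'|\le1,\qquad0\le\Phi''\le M^{-1}.$$

Test (3.4) with $\rho\,\Phi'(\omega)\in L^2_tH^1_0$. Since $\omega\in L^2_tH^1$ and $\omega_t\in L^2_tH^{-1}$, the chain rule in time is justified by mollification. Using $n\cdot\nabla\rho=-1$ on $\gamma^-$, one finds
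$$\begin{aligned}&\frac1{\mathrm{Pr}}\frac d{dt}\int_\Omega\rho\Phi-\int_\Omega\rho''\Phi+\int_\Omega\rho\Phi''|\nabla\omega|^2\\&\qquad=\int_{\gamma^-}\Phi+\int_\Omega\rho'\Phi\Big(\Delta z+\frac{u\cdot\nu}{\mathrm{Pr}}\Big)-\mathrm{Ra}\int_\Omega\theta\big(\Phi'\partial_1\rho+\rho\Phi''\partial_1\omega\big).\end{aligned} \tag{3.9}$$
We estimate the terms one at a time with the help of (3.8).

- The second term on the left controls the quantity we want:
$$-\int_\Omega\rho''\Phi\ge\frac1s\int_{\Omega^s}|\omega|-CM-Cs\ell^{-3/2}\|\omega\|_2.$$

- By (2.6), the boundary term is at most $2K\int_{\gamma^-}|u|$.

- By (2.4) and $K\le\ell^{-1}$, the curvature term satisfies
$$\int_\Omega|\rho'\Phi\,\Delta z|\le2K\|\rho'\|_2\|\omega\|_2\lesssim s^{1/2}\ell^{-1}\|\omega\|_2.$$

- By (2.7), the transport term satisfies
$$\int_\Omega|\rho'\Phi\,u\cdot\nu|\le2s\int_{\Omega^{2\ell}}\frac{|u\cdot\nu|}z|\omega|\lesssim s\|\mathbb Du\|_2\|\omega\|_2.$$

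- By $|\theta|\le1$ and Young's inequality, the buoyancy term is at most
$$Cs\,\mathrm{Ra}+\int_\Omega\rho\Phi''|\nabla\omega|^2+\frac{\mathrm{Ra}^2}{4M}\int_\Omega\rho.$$
The middle term cancels against the left-hand side of (3.9), and $\int_\Omega\rho\lesssim s\ell$.

Choose $M=\sqrt{s\ell}\,\mathrm{Ra}$. Since $s\le\sqrt{s\ell}$, we arrive at
$$\frac1{\mathrm{Pr}}\frac d{dt}\int_\Omega\rho\Phi+\frac1s\int_{\Omega^s}|\omega|\lesssim K\int_{\gamma^-}|u|+\frac{\sqrt s}\ell\|\omega\|_2+\sqrt{s\ell}\,\Big(\mathrm{Ra}+\frac{\|\mathbb Du\|_2\|\omega\|_2}{\mathrm{Pr}}\Big).$$
The claim follows from (1.1) and (3.7). $\square$

### 3.5 Proof of the Theorems

*Proof of Theorem 5.* Let $A\ge1$ be at least twice the constant in Lemma 6. If $\mathrm{Nu}\le A/\ell_0$, then $\mathrm{Nu}\lesssim K$ and we are done. Otherwise $\delta=A/\mathrm{Nu}$ is admissible in Lemma 6. The term $\delta^{-1}$ can then be absorbed on the left, which leaves
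$$\mathrm{Nu}^2\lesssim\frac1{\delta^2}\Big\langle\int_{\Omega^\delta}|u\cdot\nu|\Big\rangle. \tag{3.10}$$
By (2.7) and Lemma 7, the right-hand side is $\lesssim\delta^{-1/2}(\mathrm{Nu}\,\mathrm{Ra})^{1/2}\lesssim\mathrm{Nu}\,\mathrm{Ra}^{1/2}$. Hence
$$\mathrm{Nu}\lesssim\mathrm{Ra}^{1/2}, \tag{3.11}$$
and in particular $\log\frac1\delta\lesssim\log(1+\mathrm{Ra})$.

We now estimate (3.10) with Lemma 2 instead. Let $0<\ell\le\ell_0$, and let $s$ run over those of the numbers $\ell,\ell/2,\ell/4,\dots$ that are at least $\delta$. There are $\lesssim\log\frac1\delta$ of them, possibly none, and
$$\frac1{\delta+z}\le\frac2{\ell+z}+\sum_s\frac2s\mathbf 1_{\{z<s\}},\qquad\sum_s\sqrt{\frac s\ell}\lesssim1.$$
Therefore (2.2), (3.7) and Lemma 8 yield
$$\Big\langle\int_\Omega\frac{|\omega|}{\delta+z}\Big\rangle\lesssim KW\log\frac1\delta+\ell^{-1/2}W+\ell B.$$
Choose $\ell=\min\{\ell_0,(W/B)^{2/3}\}$ and note that $\ell_0^{-1/2}\lesssim K$. Then (3.10), Lemma 2 and (3.7) give
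$$\mathrm{Nu}^2\lesssim KW\log(1+\mathrm{Ra})+(W^2B)^{1/3}.$$
By the definitions of $W$ and $B$, this implies
$$\mathrm{Nu}^2\lesssim K(C_2\mathrm{Nu}\,\mathrm{Ra})^{1/2}\log(1+\mathrm{Ra})+\big(C_2\mathrm{Nu}\,\mathrm{Ra}^2\big)^{1/3}+\big(\mathrm{Pr}^{-1}C_2^{3/2}\mathrm{Nu}^2\mathrm{Ra}^2\big)^{1/3}.$$
According to which of the three terms is largest, $\mathrm{Nu}\lesssim T_1$, $\mathrm{Nu}\lesssim T_2$ or $\mathrm{Nu}\lesssim T_3$. Together with (3.11) this proves the theorem. $\square$

*Proof of Theorem 4.* The three quantities
$$X=(C_1C_2\mathrm{Ra})^{1/3},\qquad Y=C_2^{1/4}\mathrm{Ra}^{5/12},\qquad Z=(C_1C_2)^{1/3}\mathrm{Pr}^{-1/6}\mathrm{Ra}^{1/2}$$
all occur in the claimed bound. One has $C_1,C_2,\mathrm{Ra}\ge1$ and $K\le3C_1^{1/3}$, so $K\lesssim X$ and $T_2\le Y$. For the other two terms of Theorem 5 we bound the minimum by a geometric mean:
$$\min\{\mathrm{Ra}^{1/2},T_3\}\le\mathrm{Ra}^{1/6}\,T_3^{2/3}=C_2^{1/4}\mathrm{Pr}^{-1/6}\mathrm{Ra}^{1/2}\le Z,$$
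and, since $\frac7{20}<\frac{11}{30}$,
$$\begin{aligned}\min\{\mathrm{Ra}^{1/2},T_1\}&\le\mathrm{Ra}^{1/20}\,T_1^{9/10}=K^{3/5}C_2^{3/10}\mathrm{Ra}^{7/20}\log^{3/5}(1+\mathrm{Ra})\\&\lesssim C_1^{1/5}C_2^{3/10}\mathrm{Ra}^{11/30}=X^{3/5}Y^{2/5}\le X+Y.\end{aligned}$$
Theorem 5 thus gives $\mathrm{Nu}\lesssim X+Y+Z$, which implies the claim. $\square$
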